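\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oLT}{\overline{LT}}
\newcommand{\tLT}{\widetilde{LT}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Level zero modules for graded Lie tori]{A short proof of the
classification of level zero integrable modules for graded Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Pal proved that every irreducible integrable module of level zero for a
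graded Lie torus, with finite-dimensional weight spaces, is a component of the
loop module of a tensor product of evaluation modules. We give a short and
self-contained proof of this theorem, based on one $\fsl_2$-triple and one
computation in the enveloping algebra of $\fsl_2\otimes\CC[u]$. No change of
coordinates is needed, and the proof applies to every multiloop algebra whose
degree zero part is non-zero and semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Apart from its centre and its degree derivation, an affine Kac--Moody algebra
is a loop algebra in one variable, possibly twisted. The analogues in $n$
variables are the centreless Lie tori that are finitely generated over their
centroids, and these can be realized as multiloop algebras \cite{ABFP}. If we
adjoin $n$ degree derivations to the universal central extension
$LT\oplus\cZ$ of such an algebra $LT$, we obtain the \emph{graded Lie torus}
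$\tLT$. A module has \emph{level zero} if the centre of $\tLT$, which is the
degree zero part of $\cZ$, annihilates it.

The irreducible integrable modules of level zero with finite-dimensional weight
spaces were first described for $n=1$, by V.~Chari and A.~Pressley
\cite{C,CP1,CP2}. The untwisted case in several variables is due to
S.~Eswara Rao \cite{E1,E2} and Y.~Yoon \cite{Y} (see \cite{Kh} for another
proof), and T.~Pal and P.~Batra \cite{PB} treated twists by one diagram
automorphism. S.~Pal \cite[Theorem 7.2]{P} settled the general case:
\emph{each of these modules is an irreducible component of the loop module of a
tensor product of evaluation modules}. This complements the classification at
non-zero level by S.~Eswara Rao and S.~Sharma \cite{ES}.

The proof in \cite{P} rests on the untwisted classification, which it uses
twice: to show that $\cZ$ acts trivially, and to show that the degrees of
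certain central operators on the highest weight space form a lattice of rank
$n$. It also uses the root system and Weyl group of $\tLT$ and a change of
coordinates, and it constructs a finite-dimensional quotient by hand.

The purpose of this paper is to prove the theorem without these tools. Let $V$
be one of the modules in question. Fix one $\fsl_2$-triple $e,h,f$ of degree
zero, and let $V^N$ be the eigenspace of $h$ for its largest eigenvalue $N$. On
$V^N$, the operator $(e\otimes t^a)^pf^p$ is a polynomial in the elements
$h\otimes t^{ja}$ with leading term $p!\,(h\otimes t^a)^p$. We use this fact for
two values of $p$.
\begin{itemize}
\item For $p=N+1$ the operator is zero. Taking $p$ commutators with
$h\otimes t^b$ then shows that $\cZ$ acts trivially.
\item For $p=N$ the operator is invertible, and it becomes a scalar in
\emph{any} irreducible ungraded quotient of $V$. The images of the graded pieces
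of $V$ therefore repeat periodically, and the quotient is finite-dimensional.
\end{itemize}
Only textbook facts about finite-dimensional Lie algebras, the PBW theorem and
Schur's lemma are assumed.

Several of the ingredients have earlier sources. The polynomial above is
computed exactly by H.~Garland's identity \cite{G} (see also \cite{CP3}); we
need only its leading term. M.~Lau and O.~Mathieu \cite{LM} use its vanishing
for $p=N+1$ to describe the top spaces of bounded modules over
Tits--Kantor--Koecher algebras. For $p=N$ it is an explicit central operator in
the sense of \cite{E3,P}. The recovery of a graded module from an ungraded
quotient follows \cite{E3,P} and, in the form used here, Y.~Billig and M.~Lau
\cite[Theorem 1.4]{BL}. For $n=1$, periodicity has been studied without the
integrability assumption by R.~Huang and Y.~Luo \cite{HL}. What we add is the
use of the two operators above in place of the untwisted theory.

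In Section \ref{Notation} we fix notation, and in Section \ref{Integrable} we
show that $N$ exists. Section \ref{Centre} contains the $\fsl_2$ computation
and the vanishing of $\cZ$ (Theorem \ref{Trivial}). In Section \ref{Quotient}
we prove periodicity (Theorem \ref{Periodic}), and in Section \ref{Recover} we
embed $V$ in a loop module (Theorem \ref{Component}). The classification
(Theorem \ref{Main}) is stated in Section \ref{Final}, where we also include
short proofs of its converse and of M.~Lau's description \cite{L} of the
finite-dimensional irreducible $LT$-modules.

\section{Notation and preliminaries}\label{Notation}

The ground field is $\CC$. We put $A=\CC[t_1^{\pm1},\dots,t_n^{\pm1}]$ and
write $t^k=t_1^{k_1}\cdots t_n^{k_n}$ for $k\in\ZZ^n$.

\subsection{Multiloop algebras and Lie tori}
Let $\fg$ be a finite-dimensional simple Lie algebra, and let $(\cdot|\cdot)$ be
a non-zero multiple of its Killing form. Let $\sigma_1,\dots,\sigma_n$ be
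commuting automorphisms of $\fg$ of finite orders $m_1,\dots,m_n$, and let
$\xi_i$ be a primitive $m_i$-th root of unity. Put
$\Gamma=m_1\ZZ\oplus\dots\oplus m_n\ZZ$, write $\bar k$ for the class of $k$ in
$\ZZ^n/\Gamma$, and set
\[
\fg_{\bar k}=\{x\in\fg \mid \sigma_ix=\xi_i^{k_i}x \text{ for all } i\},
\qquad
LT=\bigoplus_{k\in\ZZ^n}\fg_{\bar k}\otimes t^k\subseteq\fg\otimes A .
\]
We write $x(k)$ for $x\otimes t^k$ and identify $x(0)$ with $x$. The algebra
$LT$ is a \emph{Lie torus} if $\fg_{\bar0}$ is simple and two further conditions
hold \cite[Subsection 2.2]{P}. These conditions play no role here:
\emph{we assume only that $\fg_{\bar0}$ is non-zero and semisimple}.

Fix a Cartan subalgebra $\fh_{\bar0}$ of $\fg_{\bar0}$, and an $\fsl_2$-triple
$e,h,f$ in $\fg_{\bar0}$ attached to one of its roots. Thus $h\in\fh_{\bar0}$,
$[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. Whenever $h$ acts on a space $X$, we
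write $X^j$ for its eigenspace with eigenvalue $j$. The eigenvalues of $\ad h$
on $\fg$ are integers, not all zero, so $(h|h)\neq0$.

\begin{lmma}\label{Ideal}
The ideal of $LT$ generated by $h$ is $LT$. In particular, $LT$ is perfect.
\end{lmma}

\begin{proof}
The space $\sum_{j\ne0}(\fg^j+[\fg^j,\fg^{-j}])$ is a non-zero ideal of $\fg$,
so it equals $\fg$. Taking components for the grading by $\ZZ^n/\Gamma$, we get
$LT=\sum_{j\ne0}(LT^j+[LT^j,LT^{-j}])$. Finally, $LT^j=[h,LT^j]$ for $j\ne0$.
\end{proof}

\subsection{The graded Lie torus}
Let $\cZ$ be the space spanned by symbols $t^aK_i$, for $a\in\Gamma$ and
$1\le i\le n$, subject to the relations $\sum_ia_it^aK_i=0$. Then
$\oLT=LT\oplus\cZ$ is a $\ZZ^n$-graded Lie algebra in which $\cZ$ is central,
$t^aK_i$ has degree $a$, and
\begin{equation}\label{Bracket}
[x(k),y(l)]=[x,y](k+l)+(x|y)\sum_{i=1}^nk_it^{k+l}K_i .
\end{equation}
(If $(x|y)\ne0$, then $k+l\in\Gamma$.) We set $\tLT=\oLT\oplus D$, where $D$ is
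the abelian Lie algebra with basis $d_1,\dots,d_n$, and $[d_i,X]=k_iX$ for
$X\in\oLT$ of degree $k$. We write $K_i$ for $t^0K_i$.

\subsection{Evaluation modules and loop modules}
Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a tuple of dominant integral
weights of $\fg$, and let $V(\lambda_i)$ be the corresponding finite-dimensional
irreducible $\fg$-modules. Let $b=(b_1,\dots,b_\ell)$ with
$b_i\in(\CC^\times)^n$. We denote by $V(\lambda,b,\ell)$ the $LT$-module
$V(\lambda_1)\otimes\dots\otimes V(\lambda_\ell)$, where $LT$ acts on the $i$-th
factor through the evaluation map $LT\to\fg$ at $t=b_i$. We put
$m(b_i)=(b_{i1}^{m_1},\dots,b_{in}^{m_n})$.

For an $LT$-module $M$ and $\alpha\in\CC^n$, the \emph{loop module}
$(M\otimes A,\rho(\alpha))$ is the $\tLT$-module on which $\cZ$ acts by zero and
\[
x(k)(w\otimes t^r)=x(k)w\otimes t^{r+k},\qquad
d_i(w\otimes t^r)=(\alpha_i+r_i)\,w\otimes t^r .
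\]
A \emph{grade shift} of an $\tLT$-module is obtained by replacing each $d_i$
with $d_i+s_i$, for some $s\in\ZZ^n$.

\section{Integrable modules}\label{Integrable}

\begin{dfn}
An $\tLT$-module is \emph{integrable} if it is a direct sum of
finite-dimensional weight spaces for
$\fh_{\bar0}\oplus\sum_i\CC K_i\oplus D$, and $x(k)$ acts locally nilpotently
whenever $x\in\fg_{\bar k}$ has non-zero $\fh_{\bar0}$-weight. It has
\emph{level zero} if $K_1,\dots,K_n$ act by zero.
\end{dfn}

Until the end of Section \ref{Recover}, $V$ is an irreducible integrable
$\tLT$-module of level zero. By irreducibility, there is $\alpha\in\CC^n$ such
that
\[
V=\bigoplus_{r\in\ZZ^n}V_r,\qquad
V_r=\{v\in V\mid d_iv=(\alpha_i+r_i)v\text{ for all }i\}.
\]
We put $V^j_r=V^j\cap V_r$. Let $a\in\Gamma$. Since the level is zero,
\eqref{Bracket} shows that $e(a),h,f(-a)$ act on $V$ as an $\fsl_2$-triple. By
integrability, $V$ is a sum of finite-dimensional modules for this triple.
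Hence the eigenvalues of $h$ are integers and, for $j\ge0$, the maps
\begin{equation}\label{Bijections}
f(-a)^j:V^j\longrightarrow V^{-j},\qquad e(a)^j:V^{-j}\longrightarrow V^j
\end{equation}
are bijective.

\begin{ppsn}\label{Bounded}
Each $V_r$ is finite-dimensional, and $h$ has only finitely many eigenvalues
on $V$.
\end{ppsn}

\begin{proof}
The first assertion is proved as in \cite[Lemma 3.5]{P}. The
$\fg_{\bar0}$-module $V_r$ has finite-dimensional weight spaces, and by
integrability it is a direct sum of finite-dimensional irreducible modules. In
each summand, a weight $\mu$ of minimal length satisfies
$|\mu(\beta^\vee)|\le1$ for all roots $\beta$ of $\fg_{\bar0}$, because
$\mu(\beta^\vee)\ge2$ would make $\mu-\beta$ a shorter weight. There are only
finitely many such $\mu$, and so only finitely many summands.

Let $B$ be a set of representatives of $\ZZ^n/\Gamma$. If $j\ge0$ and
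$V^j_r\ne0$, choose $a\in\Gamma$ with $r-a\in B$. Then
$0\ne f(-a)^jV^j_r\subseteq V^{-j}_{r-a}$, so $-j$ is an eigenvalue of $h$ on
the finite-dimensional space $\bigoplus_{s\in B}V_s$. Thus the eigenvalues are
bounded above, and by \eqref{Bijections} they are symmetric about $0$.
\end{proof}

Let $N\ge0$ be the largest eigenvalue of $h$ on $V$. The smallest is then $-N$.

\section{The infinite-dimensional centre}\label{Centre}

We begin with the leading term of Garland's identity.

\begin{lmma}\label{Garland}
Let $a\in\Gamma$ and $p\ge1$. There is a polynomial $Q$ of degree less than $p$
in the commuting elements $h(ja)$, $j\ge0$, such that
\[
e(a)^pf^p\,v=\big(p!\,h(a)^p+Q\big)v
\]
for every vector $v$ in an $\oLT$-module that is killed by all $e(ja)$, $j\ge0$.
\end{lmma}

\begin{proof}
For $j,l\ge0$ we have $j\sum_ia_it^{(j+l)a}K_i=0$ in $\cZ$. So
$x\otimes u^j\mapsto x(ja)$ is a homomorphism $\fsl_2\otimes\CC[u]\to\oLT$, and
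we may compute in the enveloping algebra of $\fsl_2\otimes\CC[u]$. Write
$x_j=x\otimes u^j$, and let $J$ be the left ideal generated by the $e_j$.

We have $e_1^pf_0^p\equiv(\ad e_1)^p(f_0^p)$ modulo $J$, and $\ad e_1$ maps
$f_0\mapsto h_1\mapsto-2e_2\mapsto0$. By the Leibniz rule, $(\ad e_1)^p(f_0^p)$
is $p!\,h_1^p$ plus a combination of products of $p$ factors, at least one of
which is $e_2$. Move that factor to the right. Modulo $J$, what remains has
$h_0$-weight zero and PBW degree less than $p$. Expand it in PBW monomials with
the $f_j$ on the left and the $e_j$ on the right. Such a monomial of weight zero
either lies in $J$ or involves only the $h_j$.
\end{proof}

\begin{thm}\label{Trivial}
The space $\cZ$ annihilates $V$.
\end{thm}

\begin{proof}
Let $a,b\in\Gamma$ and $p=N+1$. The space $V^N$ is killed by all $e(ja)$ and by
$f^p$. By Lemma \ref{Garland}, it is killed by $p!\,h(a)^p+Q$. Since $h(b)$
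preserves $V^N$, it is also killed by the image of this element under
$(\ad h(b))^p$.

The derivation $\ad h(b)$ maps each $h(ja)$ into $\cZ$, and it kills $\cZ$.
Therefore $(\ad h(b))^p$ kills $Q$ and maps $h(a)^p$ to $p!\,z^p$, where
\[
z=[h(b),h(a)]=(h|h)\sum_{i=1}^nb_it^{a+b}K_i .
\]
So $z^pV^N=0$, and $z$ has a non-zero kernel in $V$. This kernel is a submodule,
because $z$ is homogeneous and central in $\oLT$. Hence $zV=0$. As $a$ and $b$
vary, the elements $z$ span $\cZ$.
\end{proof}

\section{Passing to a finite-dimensional quotient}\label{Quotient}

We may now regard $V$ as a module over the graded algebra
$U=U(LT)=\bigoplus_sU_s$. Any non-zero $v\in V_r$ generates $V$ over $U$,
because $Uv$ is stable under $D$. By Zorn's lemma, there is a surjection of
$LT$-modules
\[
\pi:V\longrightarrow M\qquad\text{with $M$ irreducible.}
\]
We fix any such $\pi$. Since $V=UV^N$, the space $M^N=\pi(V^N)$ is non-zero.

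\begin{lmma}\label{Scalar}
Let $N\ge1$, and let $M$ be any irreducible $LT$-module with
$M=\bigoplus_{j=-N}^NM^j$ and $M^N\ne0$. For every $a\in\Gamma$, the element
$P_a=e(a)^Nf^N$ acts on $M^N$ by a non-zero scalar.
\end{lmma}

\begin{proof}
The spaces $LT^j$ with $j>0$ kill $M^N$. By the PBW theorem, $M^N$ is therefore
irreducible over $LT^0$, and its dimension is at most countable. So each
endomorphism of this $LT^0$-module is a scalar. (This is Dixmier's form of
Schur's lemma: otherwise $M^N$ would be a vector space over $\CC(x)$, whose
dimension over $\CC$ is uncountable.) The elements $h(ja)$ are central in
$LT^0$, so they act on $M^N$ by scalars. By Lemma \ref{Garland}, so does $P_a$.
The scalar is non-zero because $f^N:M^N\to M^{-N}$ and $e(a)^N:M^{-N}\to M^N$
are bijective, as in \eqref{Bijections}.
\end{proof}

\begin{thm}\label{Periodic}
If $N=0$, then $\dim V=1$. If $N\ge1$, then
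\[
\pi(V_{r+Na})=\pi(V_r)\qquad\text{for all } r\in\ZZ^n,\ a\in\Gamma .
\]
In both cases $M$ is finite-dimensional.
\end{thm}

\begin{proof}
If $N=0$, then $h$ kills $V$, and so does $LT$ by Lemma \ref{Ideal}. Hence
$\dim V=1$.

Let $N\ge1$. By \eqref{Bijections}, $P_a$ is a bijection of $V^N$, homogeneous
of degree $Na$. Together with Lemma \ref{Scalar}, this gives
\[
\pi(V^N_{r+Na})=P_a\,\pi(V^N_r)=\pi(V^N_r).
\]
From $V=UV^N$ we get $\pi(V_r)=\sum_sU_s\,\pi(V^N_{r-s})$, so $\pi(V_r)$ also
depends only on $r$ modulo $N\Gamma$. Thus $M=\sum_r\pi(V_r)$ is a finite sum,
and each term is finite-dimensional by Proposition \ref{Bounded}.
\end{proof}

\section{Recovering the graded module}\label{Recover}

\begin{thm}\label{Component}
The loop module $(M\otimes A,\rho(\alpha))$ is a direct sum of irreducible
submodules. One of them is isomorphic to $V$, and each is isomorphic to a grade
shift of $V$. If $N\ge1$, there are at most $N^nm_1\cdots m_n$ summands.
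\end{thm}

\begin{proof}
The map $v\mapsto\pi(v)\otimes t^r$, for $v\in V_r$, defines a non-zero
homomorphism of $\tLT$-modules $\phi:V\to M\otimes A$. It is injective because
$V$ is irreducible. For $s\in\ZZ^n$, the space
\[
t^s\phi(V)=\bigoplus_{r\in\ZZ^n}\pi(V_{r-s})\otimes t^r
\]
is a submodule isomorphic to a grade shift of $V$, so it is irreducible. Since
$M=\sum_r\pi(V_r)$, these submodules span $M\otimes A$. Hence $M\otimes A$ is
the direct sum of a subfamily of them that includes $\phi(V)$. If $N\ge1$, then
$t^s\phi(V)$ depends only on $s$ modulo $N\Gamma$, by Theorem \ref{Periodic}.
\end{proof}

\section{The classification theorem}\label{Final}

It remains to identify $M$. The next result is due to Lau
\cite[Corollary 4.11 and Theorem 4.12]{L}. We prove it for completeness.

\begin{ppsn}\label{Evaluation}
Up to isomorphism, the finite-dimensional irreducible $LT$-modules are the
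modules $V(\lambda,b,\ell)$ with $m(b_1),\dots,m(b_\ell)$ pairwise distinct.
\end{ppsn}

\begin{proof}
Let $R=\CC[t_1^{\pm m_1},\dots,t_n^{\pm m_n}]$, and let $B$ be a set of
representatives of $\ZZ^n/\Gamma$. Then
$LT=\bigoplus_{r\in B}\fg_{\bar r}\otimes t^rR$ is a Lie algebra over $R$. For
$c\in(\CC^\times)^n$, let $\fm_c$ be the ideal of functions in $R$ vanishing at
$c$. Every maximal ideal of $R$ has this form, and $\fm_c=\fm_{c'}$ if and only
if $m(c)=m(c')$. Evaluation at $c$ identifies $LT/\fm_cLT$ with $\fg$. If the
$m(b_i)$ are distinct, then $LT\to\fg^{\oplus\ell}$ is onto by the Chinese
remainder theorem, and $V(\lambda,b,\ell)$ is irreducible.

Conversely, let $M$ be finite-dimensional and irreducible. If $LT$ kills $M$,
take $\ell=1$ and $\lambda_1=0$. Otherwise, the image of $LT$ in
$\mathfrak{gl}(M)$ is reductive because $M$ is irreducible, and perfect by
Lemma \ref{Ideal}. So it is a direct sum of simple ideals
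$\fs_1,\dots,\fs_\ell$, and $M$ is a tensor product of irreducible
$\fs_i$-modules. Let $q_i:LT\to\fs_i$ be the projection. For $g\in R$,
$x\in\ker q_i$ and $y\in LT$, we have $[q_i(gx),q_i(y)]=[q_i(x),q_i(gy)]=0$, so
$gx\in\ker q_i$. Thus $R$ acts on $\fs_i$, commuting with the adjoint action. By
Schur's lemma it acts by scalars, so some $\fm_{b_i}$ kills $\fs_i$. As $\fg$ is
simple, $q_i$ is evaluation at $b_i$ followed by an isomorphism $\fg\to\fs_i$.
The kernels $\fm_{b_i}LT$ of the $q_i$ are distinct, and hence so are the
$m(b_i)$.
\end{proof}

Theorems \ref{Periodic} and \ref{Component} and Proposition \ref{Evaluation}
together give Pal's theorem, with no change of coordinates.

\begin{thm}\label{Main}
Let $V$ be an irreducible integrable $\tLT$-module on which $K_1,\dots,K_n$ act
by zero. Then there are an integer $\ell\ge1$, dominant integral weights
$\lambda_1,\dots,\lambda_\ell$ of $\fg$, points
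$b_1,\dots,b_\ell\in(\CC^\times)^n$ with $m(b_i)\ne m(b_j)$ for $i\ne j$, and
$\alpha\in\CC^n$, such that $V$ is isomorphic to an irreducible direct summand
of $(V(\lambda,b,\ell)\otimes A,\rho(\alpha))$. This loop module is a direct sum
of grade shifts of $V$, and the sum is finite unless $\dim V=1$. \qed
\end{thm}

Every loop module in the theorem does occur. The minimality argument in the
following proof is that of \cite[Theorem 2.5]{HL}.

\begin{ppsn}
Let $M$ be a finite-dimensional irreducible $LT$-module and let
$\alpha\in\CC^n$. Then $(M\otimes A,\rho(\alpha))$ is a direct sum of
irreducible integrable modules of level zero, all grade shifts of one another.
\end{ppsn}

\begin{proof}
The loop module is integrable of level zero because $\dim M<\infty$. Setting
$t=1$ maps each of its non-zero submodules onto $M$, since submodules are graded
and $M$ is irreducible. By Theorem \ref{Component}, it is therefore enough to
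find one irreducible submodule. This is clear if $LT$ kills $M$.

Otherwise, the largest eigenvalue $N$ of $h$ on $M$ is positive, by Lemma
\ref{Ideal}. Every non-zero submodule contains a non-zero homogeneous vector of
$M^N\otimes A$. By Lemma \ref{Scalar}, $P_a$ acts on $M^N\otimes A$ as a
non-zero multiple of $t^{Na}$. So every non-zero submodule has non-zero
intersection with the finite-dimensional space $F=\bigoplus_rM^N\otimes t^r$,
where $r$ runs over representatives of $\ZZ^n/N\Gamma$. Choose a non-zero
submodule $X$ with $\dim(X\cap F)$ minimal. Every non-zero submodule of $X$
contains $X\cap F$, so $X\cap F$ generates an irreducible submodule.
\end{proof}

\section{Afterword}

The quotient $M$ in Section \ref{Quotient} was chosen arbitrarily, and it is in
general not determined by $V$. For $c\in(\CC^\times)^n$, let $cb$ be the tuple
of coordinatewise products $cb_i$. The map $w\otimes t^r\mapsto c^rw\otimes t^r$
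is an isomorphism from the loop module of $V(\lambda,b,\ell)$ to that of
$V(\lambda,cb,\ell)$. If $\ell=1$, $\lambda_1\ne0$ and $m(c)\ne(1,\dots,1)$,
these two $LT$-modules have different annihilators in $LT$. This rescaling is
familiar for $n=1$ (see \cite[Theorem 2.8]{HL}), and it shows that the question
in \cite[Section 8]{P} has a negative answer as stated.

\end{document}
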